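\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}^0}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[The Mabuchi Distance on a Hermitian Manifold]{The Mabuchi Distance on a Compact Hermitian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that Chen's theorem on the positivity of the Mabuchi distance holds for all compact Hermitian manifolds of complex dimension $n$ if and only if $n \leq 2$. On any compact complex manifold, the distance is either a metric or identically zero, regardless of the Hermitian form chosen. It is a metric on every surface and on every manifold bimeromorphic to a K\"ahler manifold. It is identically zero on a Nakamura threefold. The same statements hold for all $L^p$ distances with $1 \leq p < \infty$.
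\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact, connected complex manifold of dimension $n$ with a Hermitian form $\omega$. We study the space $\Hs$ of smooth functions $u$ for which $\omega + dd^c u$ is again a Hermitian form. This space carries Mabuchi's $L^2$ metric and its $L^p$ analogues, whose distance functions $d_p$ are defined in Section \ref{sec:prelim}. We prove the following.

\begin{thm*}
  Let $1 \leq p < \infty$.
  \begin{enumerate}
  \item Either $(\Hs, d_p)$ is a metric space or $d_p$ vanishes identically. Which case occurs does not depend on $\omega$.
  \item If $n \leq 2$, or if $X$ is bimeromorphic to a compact K\"ahler manifold, then $(\Hs, d_p)$ is a metric space.
  \item For every $n \geq 3$ there is a compact complex manifold of dimension $n$ on which $d_p$ vanishes identically, for all $\omega$ and all $p$.
  \end{enumerate}
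\end{thm*}

Every nonconstant path in $\Hs$ has positive length, but in infinite dimensions this does not force the infimum of lengths to be positive. Michor and Mumford \cite{MM} showed that the infimum can be zero for all pairs of endpoints, for natural metrics on spaces of submanifolds and of diffeomorphisms.

For K\"ahler $\omega$, the $L^2$ metric is due to Mabuchi \cite{Ma}, Semmes \cite{Se} and Donaldson \cite{Do}. Donaldson conjectured that any two points of $\Hs$ are joined by a geodesic and that $\Hs$ is a metric space. Chen \cite{Ch} constructed weak geodesics and deduced the second conjecture by showing that they minimize length. Darvas \cite{Da} extended this to all $p$. There are now versions for degenerate cohomology classes \cite{DL} and for other nonlinear operators on K\"ahler manifolds \cite{CCL,Ji}. In all of these the reference form is closed.

Guan and Li \cite{GuLi} took up Donaldson's conjectures for Hermitian metrics. They solved the Dirichlet problem for weak geodesics on an arbitrary compact Hermitian manifold. To our knowledge, the metric space question has remained open, with no result in either direction when $\omega$ is not closed. The theorem answers it in each dimension, and shows that the existence of weak geodesics does not decide it.

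Two things go wrong when $d\omega \neq 0$. First, the volume of $\omega + dd^c u$ depends on $u$. This dependence was studied by Guedj and Lu \cite{GL}, and Xia and Zhang \cite{XZ} recently showed that the volume can be unbounded. Second, even if the volume is constant, the Monge--Amp\`ere measure need not be the differential of an energy functional. One must then rule out that a path gains a little from the torsion each time it runs through a small cycle. This is the main difficulty on non-K\"ahler surfaces. We overcome it by first making the path monotone, and then bounding the torsion term pointwise by a self-adjoint operator, whose contribution depends only on the endpoints. Geodesics play no role in our proofs.

Section \ref{sec:prelim} fixes notation and collects the facts we need from pluripotential theory. In Section \ref{sec:paths} we estimate the length of the envelope of a path and derive part (1). Part (2) is proved in Section \ref{sec:positive}, and part (3) in Section \ref{sec:example}.

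\section{The Space of Hermitian Potentials}\label{sec:prelim}

A general reference for the pluripotential theory below is \cite[\S\S 1--2]{GL}.

\subsection{The $L^p$ Distances}

We write $dd^c = i \partial \bar\partial$ and $\omega_u = \omega + dd^c u$, so that
\[
  \Hs = \{ u \in C^\infty(X,\R) \mid \omega_u > 0 \}.
\]
Fix $1 \leq p < \infty$. The length of a piecewise smooth path $u_t$, $t \in [0,1]$, in $\Hs$ is
\begin{equation}\label{eq:length}
  \ell_p(u_t) := \int_0^1 \left( \int_X |\dot u_t|^p \, \omega_{u_t}^n \right)^{1/p} dt,
\end{equation}
and $d_p(u,w)$ is the infimum of the lengths of such paths from $u$ to $w$. This is a pseudometric, and it is unchanged when the same constant is added to $u$ and $w$. The Mabuchi distance is $d_2$.

Let $\Hc$ be the convex set of continuous $\omega$-plurisubharmonic ($\omega$-psh) functions. Each $u \in \Hc$ is a uniform limit of elements of $\Hs$, by \cite{BK} and Dini's theorem. The positive measure $\omega_u^n$ is defined for $u \in \Hc$. It is weakly continuous under uniform convergence, and its mass is bounded in terms of $\sup |u|$; see \cite{BT} and \cite[\S 1.1]{GL}.

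By a \emph{polygon} we mean a continuous, piecewise affine path. Formula \eqref{eq:length} makes sense for polygons in $\Hc$. By the facts just recalled, the length of a polygon is a continuous function of its vertices in the uniform topology.

\begin{lem}\label{lem:polygon}
  For $u,w \in \Hs$, the distance $d_p(u,w)$ is the infimum of the lengths of polygons from $u$ to $w$, whether these are taken in $\Hs$ or in $\Hc$.
\end{lem}
\begin{proof}
  A polygon in $\Hs$ is a piecewise smooth path. Conversely, the length of a piecewise smooth path is the limit of the lengths of finer and finer inscribed polygons. Finally, the interior vertices of a polygon in $\Hc$ can be moved into $\Hs$ with an arbitrarily small change of length.
\end{proof}

We therefore extend $d_p$ to a pseudometric on $\Hc$ by taking the infimum over polygons.

\subsection{Envelopes}

For a continuous function $h$ on $X$, let
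\[
  P(h) := \sup \{ u \mid u \text{ is $\omega$-psh and } u \leq h \}.
\]
The operator $P$ is monotone, concave, and $1$-Lipschitz for the uniform norm. For a smooth function $f$, not necessarily $\omega$-psh, define the positive measure
\[
  \mu(f) := \mathbf{1}_{\{\omega_f \geq 0\}} \, \omega_f^n .
\]
Note that $\omega_f \geq 0$ at any point where an $\omega$-psh function touches $f$ from below.

\begin{prop}[{\cite{CZ} and \cite[\S 2.1]{GL}}]\label{prop:known}
  If $f$ is smooth, then $P(f) \in C^{1,1}(X)$ and
  \[
    \omega_{P(f)}^n = \mathbf{1}_{\{P(f) = f\}} \, \mu(f).
  \]
  If $u,v$ are bounded $\omega$-psh functions and $\varphi = P(\min(u,v))$, then
  \[
    \omega_\varphi^n \leq \mathbf{1}_{\{\varphi = u\}} \, \omega_u^n + \mathbf{1}_{\{\varphi = v\}} \, \omega_v^n .
  \]
\end{prop}

By uniform approximation, $P(h) \in \Hc$ for every continuous $h$. Moreover $P(\min(h,h')) = P(\min(P(h),P(h')))$. Induction on $k$ therefore gives, for smooth $f_1, \dots, f_k$,
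\begin{equation}\label{eq:contact}
  \omega_u^n \leq \sum_{j=1}^k \mathbf{1}_{\{u = f_j\}} \, \mu(f_j), \qquad u = P(\min(f_1, \dots, f_k)).
\end{equation}
In particular, this measure $\omega_u^n$ is absolutely continuous.

\section{Envelopes of paths}\label{sec:paths}

In the K\"ahler case, Darvas \cite{Da} showed by means of geodesics that taking the envelope with a fixed potential does not increase $d_p$. We need a form of this statement that holds for any $\omega$ and applies to paths that leave $\Hs$. As in the differentiability theorem of Berman and Boucksom \cite{BB}, the reason it is true is that the Monge--Amp\`ere measure of an envelope is carried by the contact set.

\subsection{The length of an envelope}

\begin{prop}\label{prop:envelope}
  Let $f, g, h_1, \dots, h_k$ be smooth functions. Put $h = \min_j h_j$, $f_t = f + tg$, and
  \[
    u_t = P(\min(h, f_t)).
  \]
  Let $\gamma_m$ be the polygon in $\Hc$ with vertices $\gamma_m(j/m) = u_{j/m}$, $0 \leq j \leq m$. Then
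  \[
    \limsup_{m \to \infty} \ell_p(\gamma_m) \leq \int_0^1 \left( \int_{\{f_t \leq h\}} |g|^p \, \mu(f_t) \right)^{1/p} dt .
  \]
\end{prop}
\begin{proof}
  We regard $u_t$ as defined for all $t \in \R$. For each $x \in X$, the function $t \mapsto u_t(x)$ is concave and Lipschitz with constant $\sup |g|$. By Fubini's theorem, for almost every $t$ the derivative $\dot u_t(x)$ exists for Lebesgue almost every $x$. By \eqref{eq:contact}, it then exists $\omega_{u_t}^n$-almost everywhere. Fix an irrational $t \in (0,1)$ with this property.

  For $\delta > 0$ consider the continuous functions
  \[
    q_\delta^+ = \frac{u_{t+\delta} - u_t}{\delta}, \qquad q_\delta^- = \frac{u_t - u_{t-\delta}}{\delta}.
  \]
  If $1/m \leq \delta$, concavity gives $q_\delta^+ \leq \dot\gamma_m(t) \leq q_\delta^-$. Since $\gamma_m(t) \to u_t$ uniformly,
  \[
    \limsup_{m \to \infty} \int_X |\dot\gamma_m(t)|^p \, \omega_{\gamma_m(t)}^n \leq \int_X \max(|q_\delta^+|, |q_\delta^-|)^p \, \omega_{u_t}^n .
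  \]
  As $\delta \to 0$, the right side tends to $\int_X |\dot u_t|^p \, \omega_{u_t}^n$ by dominated convergence.

  Let $x$ be a point where $\dot u_t(x)$ exists. If $u_t(x) = h_j(x)$ for some $j$, then $s \mapsto u_s(x)$ has a maximum at $t$, so $\dot u_t(x) = 0$. If $u_t(x) = f_t(x)$, then $f_t(x) \leq h(x)$ and $s \mapsto u_s(x) - f_s(x)$ has a maximum at $t$, so $\dot u_t(x) = g(x)$. Hence \eqref{eq:contact} yields
  \[
    \int_X |\dot u_t|^p \, \omega_{u_t}^n \leq \int_{\{f_t \leq h\}} |g|^p \, \mu(f_t).
  \]
  The functions $\gamma_m(t)$ and $\dot\gamma_m(t)$ are bounded uniformly in $m$ and $t$, and so the speeds of the $\gamma_m$ are uniformly bounded. The reverse Fatou lemma in $t$ completes the proof.
\end{proof}

We draw two consequences. The first is used for lower bounds on $d_p$ and the second for upper bounds. A path $u_t$ is called \emph{decreasing} if $u_t \leq u_s$ on $X$ whenever $t \geq s$.

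\begin{cor}\label{cor:monotone}
  Let $u,w \in \Hs$ and $\eps > 0$. There is a decreasing polygon in $\Hs$, of length less than $d_p(u,w) + \eps$, that starts at $u$ and ends at a function bounded above by $w$.
\end{cor}
\begin{proof}
  Choose a polygon in $\Hs$ with vertices $u = v_0, \dots, v_k = w$ and length less than $d_p(u,w) + \eps$. For each $j < k$, apply Proposition \ref{prop:envelope} with
  \[
    h = \min(v_0, \dots, v_j), \qquad f_t = v_j + t(v_{j+1} - v_j).
  \]
  Since $h \leq f_0$, the function $\min(h,f_t)$ decreases from $\min(v_0,\dots,v_j)$ to $\min(v_0,\dots,v_{j+1})$ as $t$ runs through $[0,1]$. Also $\mu(f_t) = \omega_{f_t}^n$. Concatenating, we obtain a polygon in $\Hc$ of length less than $d_p(u,w) + \eps$, with vertices
  \[
    u = w_0 \geq w_1 \geq \dots \geq w_r, \qquad w_r \leq w.
  \]
  For $j \geq 1$, replace $w_j$ by an element of $\Hs$ within uniform distance $\eta$ of $w_j - 2j\eta$. The inequalities persist, and so does the length bound if $\eta > 0$ is small.
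\end{proof}

\begin{cor}\label{cor:criterion}
  Suppose that for all $C, \eps > 0$ there is a polygon $f_t$ in $C^\infty(X,\R)$ with
  \begin{equation}\label{eq:criterion}
    f_0 \geq 0, \qquad P(\min(0,f_1)) \leq -C, \qquad \int_0^1 \left( \int_{\{f_t \leq 0\}} |\dot f_t|^p \, \mu(f_t) \right)^{1/p} dt \leq \eps .
  \end{equation}
  Then $d_p$ vanishes identically on $\Hs$.
\end{cor}
\begin{proof}
  Let $u,w \in \Hs$. After subtracting a constant, we have $-C \leq u,w \leq 0$ for some $C > 0$. Given $\eps$, take $f_t$ as in \eqref{eq:criterion} and put $\psi = P(\min(0,f_1))$. Then $P(\min(u,f_0)) = u$. Also $P(\min(u,f_1)) = \psi$, because $\psi \leq \min(u,f_1) \leq \min(0,f_1)$. Applying Proposition \ref{prop:envelope} with $h = u$ to each edge of $f_t$, we get $d_p(u,\psi) \leq \eps$. Likewise $d_p(w,\psi) \leq \eps$, so $d_p(u,w) \leq 2\eps$.
\end{proof}

\subsection{A dichotomy}

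A single pair of distinct points at distance zero is enough to verify \eqref{eq:criterion}. We see this by magnifying their difference, a device also used for the domination principle in \cite[\S 2.3]{GL}.

\begin{thm}\label{thm:dichotomy}
  Suppose that, for some Hermitian form $\omega$, two distinct points of $\Hs$ are at $d_p$-distance zero. Then $d_p$ vanishes identically for every Hermitian form $\omega'$ on $X$.
\end{thm}
\begin{proof}
  Let $d_p(u,w) = 0$ with $u \neq w$. Exchanging $u$ and $w$ if necessary, we have $w - u \leq -c < 0$ on a nonempty open set $U$. We write $P'$ and $\mu'$ for the objects attached to $\omega'$. The $\omega'$-psh functions with supremum zero are bounded in $L^1$. Hence there is a constant $A$ such that $\sup_X \varphi \leq \sup_U \varphi + A$ for every $\omega'$-psh function $\varphi$.

  Given $C$, choose $b > 0$ with $b\,\omega_u \geq \omega'$ and $bc \geq A + C$. For a polygon $u_t$ in $\Hs$ from $u$ to $w$, put $f_t = b(u_t - u)$. Then $f_0 = 0$ and $P'(\min(0,f_1)) \leq -bc + A \leq -C$. Furthermore,
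  \[
    \omega' + dd^c f_t \leq b\,\omega_u + b\, dd^c(u_t - u) = b\,\omega_{u_t},
  \]
  so $\mu'(f_t) \leq b^n \omega_{u_t}^n$. The integral in \eqref{eq:criterion}, taken for $\omega'$, is thus at most $b^{1+n/p} \ell_p(u_t)$. Since $b$ does not depend on the polygon, this can be made arbitrarily small.
\end{proof}

\section{$\Hs$ is a metric space on Fujiki manifolds and on surfaces}\label{sec:positive}

By Theorem \ref{thm:dichotomy}, it suffices to prove $d_p(0,-1) > 0$ for one Hermitian form. In both cases we use a step from Clarke's treatment of the $L^2$ metric on the space of Riemannian metrics \cite{Cl}: H\"older's inequality and a bound on the total mass replace the length by an $L^1$ quantity, which can then be integrated in time.

\subsection{Lipschitz continuity of the energy in a big class}

A \emph{Fujiki manifold} is a compact complex manifold bimeromorphic to a compact K\"ahler manifold. Here the result follows quickly from known facts, which we state first.

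Let $\theta$ be a smooth closed real $(1,1)$-form representing a big class of volume $V > 0$ on a compact K\"ahler $n$-fold. For a smooth function $f$, let $P_\theta(f)$ be the largest $\theta$-psh function below $f$, and let $\nu_f$ be its non-pluripolar Monge--Amp\`ere measure. Then $\nu_f$ has mass $V$, and by \cite{Be,DT},
\begin{equation}\label{eq:big-contact}
  \nu_f \leq \mathbf{1}_{\{P_\theta(f) = f\}} \, (\theta + dd^c f)^n .
\end{equation}
The Monge--Amp\`ere energy $E$ of \cite[\S 2]{BBGZ}, normalized so that $E(\varphi + 1) = E(\varphi) + V$, satisfies the concavity inequality
\begin{equation}\label{eq:big-concave}
  E(P_\theta(f')) - E(P_\theta(f)) \leq \int \bigl(P_\theta(f') - P_\theta(f)\bigr) \, d\nu_f .
\end{equation}

\begin{prop}\label{prop:fujiki}
  If $X$ is a Fujiki manifold, then $(\Hs,d_p)$ is a metric space.
\end{prop}
\begin{proof}
  There is a modification $\pi : Y \to X$ with $Y$ K\"ahler, and $X$ carries a K\"ahler current \cite{DP}. Let $\theta_0$ be a smooth form in the Bott--Chern class of this current, scaled by a positive constant so that $\theta_0 \leq \omega$. Then $\theta = \pi^*\theta_0$ represents a big class on $Y$.

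  For $u \in \Hs$ put $F(u) = E(P_\theta(u \circ \pi))$. On the contact set in \eqref{eq:big-contact} we have $0 \leq \theta + dd^c(u \circ \pi) \leq \pi^*\omega_u$, so $\nu_{u \circ \pi} \leq \pi^* \omega_u^n$. Since $\nu_{u \circ \pi}$ is carried by that set, \eqref{eq:big-concave} and H\"older's inequality give
  \[
    F(u') - F(u) \leq \int_Y (u' - u) \circ \pi \; d\nu_{u \circ \pi} \leq V^{1 - 1/p} \left( \int_X |u' - u|^p \, \omega_u^n \right)^{1/p}
  \]
  for all $u,u' \in \Hs$. Summing over finer and finer partitions of a path $u_t$, we obtain $F(u_1) - F(u_0) \leq V^{1-1/p} \ell_p(u_t)$. As $F(0) - F(-1) = V$, it follows that $d_p(0,-1) \geq V^{1/p}$.
\end{proof}

\subsection{A pointwise bound for the torsion term}

For the rest of this section, $n = 2$. By Gauduchon's theorem \cite{Ga} we may choose $\omega$ with $dd^c \omega = 0$ and $\int_X \omega^2 = 1$. Then $\int_X \omega_u^2 = 1$ for all $u \in \Hs$. Put $dV = \omega^2$ and
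\[
  \D(v) := \int_X i \partial v \wedge \bar\partial v \wedge \omega = - \int_X v \, \Delta v \, dV,
\]
where $\Delta$ is the appropriate positive constant multiple of the Laplace--Beltrami operator of $\omega$. The operator $v \mapsto (\omega \wedge dd^c v)/\omega^2$ has the same principal symbol as $\Delta$ and annihilates constants. Hence there is a smooth real vector field $W$ with
\begin{equation}\label{eq:drift}
  \omega \wedge dd^c v = (\Delta v + W v) \, dV .
\end{equation}
If $\omega$ is K\"ahler, then $W = 0$. In general, $W$ is what prevents the Monge--Amp\`ere measure from being a differential. The next lemma lets us replace it by a self-adjoint operator of the same order.

\begin{lem}\label{lem:domination}
  There is a function $\sigma$ on $[0,\infty)$, with $0 \leq \sigma(\xi) \leq C(1 + \xi)^{1/2}$ for some constant $C$, such that $S = \sigma(-\Delta)$ has the following property. If $v$ is smooth, $v \geq 0$, and $dd^c v \leq \omega$, then
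  \[
    |Wv| \leq Sv + \tfrac16 \qquad \text{on } X.
  \]
\end{lem}
\begin{proof}
  Let $H_s(x,y)$ be the kernel of $e^{s\Delta}$. There are constants $A, b \geq 1$ such that
  \begin{equation}\label{eq:heat}
    |W_x H_s(x,y)| \leq A \, s^{-1/2} H_{bs}(x,y) \qquad \text{for all } s > 0.
  \end{equation}
  Indeed, let $r$ be the distance from $x$ to $y$. For $s \leq 1$, the standard Gaussian bounds on a closed manifold of real dimension four \cite{CLY,LY} read
  \[
    |\nabla_x H_s| \leq C_1 s^{-5/2} e^{-r^2/(C_1 s)}, \qquad H_s \geq C_1^{-1} s^{-2} e^{-C_1 r^2/s},
  \]
  with $C_1 \geq 1$. Taking $b = C_1^2$ gives \eqref{eq:heat} for $s \leq 1/b$. For $s \geq 1/b$, the gradient of $H_s$ decays exponentially in $s$, while $H_{bs}$ is bounded below by a positive constant.

  Set $\lambda = 64 \pi A^2$ and
  \[
    K := A \int_0^\infty e^{-\lambda s} s^{-1/2} e^{bs\Delta} \, ds = k(-\Delta), \qquad k(\xi) = A \sqrt{\frac{\pi}{\lambda + b \xi}} .
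  \]
  The operator $K$ preserves positivity, and $K1 = 1/8$. Thus $(1 - 2K)^{-1} = \sum_{j \geq 0} (2K)^j$ converges on $C^0(X)$ and also preserves positivity. Writing the resolvent as $\int_0^\infty e^{-\lambda s} e^{s\Delta} \, ds$, we see from \eqref{eq:heat} that
  \begin{equation}\label{eq:resolvent}
    |W (\lambda - \Delta)^{-1} g| \leq K|g|
  \end{equation}
  for every smooth $g$.

  Take $g = (\lambda - \Delta) v + 1$, so that $(\lambda - \Delta)^{-1} g = v + 1/\lambda$. From $dd^c v \leq \omega$ and \eqref{eq:drift} we have $\Delta v + Wv \leq 1$. Therefore $g \geq \lambda v + Wv \geq -|Wv|$, which implies $|g| \leq g + 2|Wv|$. Now \eqref{eq:resolvent} gives
  \[
    (1 - 2K)|Wv| \leq Kg .
  \]
  Applying $(1-2K)^{-1}$, we find
  \[
    |Wv| \leq (1 - 2K)^{-1} K (\lambda - \Delta) v + \frac{1/8}{1 - 1/4}.
  \]
  This is the claim, with $\sigma(\xi) = (\lambda + \xi) k(\xi) / (1 - 2k(\xi))$.
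\end{proof}

\subsection{The length of a decreasing path on a surface}

Along a decreasing path the velocity has a sign, so we may multiply the inequality of Lemma \ref{lem:domination} by it and integrate.

\begin{prop}\label{prop:surface}
  There is a constant $C_2 > 0$, depending only on $(X,\omega)$, such that every decreasing polygon $u_t$ in $\Hs$ with $u_0 = 0$ satisfies
  \[
    \ell_p(u_t) \geq \tfrac23 \, m - C_2 \, m^2, \qquad m := \int_X |u_1| \, dV .
  \]
\end{prop}
\begin{proof}
  Let $v = v_t = -u_t$. Then $v \geq 0$, $\dot v \geq 0$ and $dd^c v \leq \omega$. Each measure $\omega_{u_t}^2$ has mass one, so H\"older's inequality gives
  \begin{equation}\label{eq:holder}
    \ell_p(u_t) \geq \int_0^1 \int_X \dot v \, (\omega - dd^c v)^2 \, dt .
  \end{equation}
  Expanding the square, and using \eqref{eq:drift} and Stokes' theorem, we get
  \[
    \int_X \dot v \, (\omega - dd^c v)^2 = \frac{d}{dt} \left( \int_X v \, dV + \D(v) + \frac13 \int_X v \, (dd^c v)^2 \right) - 2 \int_X \dot v \, Wv \, dV .
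  \]
  Since $\dot v \geq 0$ and $S$ is self-adjoint, Lemma \ref{lem:domination} shows that
  \[
    2 \int_X \dot v \, Wv \, dV \leq 2 \int_X \dot v \left( Sv + \tfrac16 \right) dV = \frac{d}{dt} \left( \int_X v \, Sv \, dV + \frac13 \int_X v \, dV \right).
  \]
  Also, because $dd^c v \leq \omega$,
  \[
    \int_X v \, (dd^c v)^2 = - \int_X i \partial v \wedge \bar\partial v \wedge dd^c v \geq - \D(v).
  \]
  Integrating in $t$ in \eqref{eq:holder}, with $v_0 = 0$, we conclude that
  \begin{equation}\label{eq:endpoint}
    \ell_p(u_t) \geq \tfrac23 \, m + \tfrac23 \, \D(v_1) - \int_X v_1 \, S v_1 \, dV .
  \end{equation}

  Expand $v_1 = \sum_j c_j e_j$ in an orthonormal basis of real eigenfunctions, $-\Delta e_j = \xi_j e_j$. The last two terms in \eqref{eq:endpoint} add up to
  \[
    \sum_j \left( \tfrac23 \, \xi_j - \sigma(\xi_j) \right) c_j^2 .
  \]
  By the growth bound on $\sigma$, only finitely many of the coefficients in this sum are negative. For each of these, $|c_j| \leq m \sup |e_j|$. Hence the sum is at least $-C_2 m^2$.
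\end{proof}

\begin{thm}\label{thm:surface}
  On every compact Hermitian surface, $(\Hs, d_p)$ is a metric space.
\end{thm}
\begin{proof}
  Keep $\omega$ as above and put $m_0 = \min(1, 1/(3C_2))$. By Corollary \ref{cor:monotone}, there is a decreasing polygon $u_t$ in $\Hs$ with $u_0 = 0$, $u_1 \leq -1$, and length less than $d_p(0,-1) + \eps$. Stop it at a time when $\int_X |u_t| \, dV = m_0$. By Proposition \ref{prop:surface}, this initial part has length at least $m_0/3$. Letting $\eps \to 0$ gives $d_p(0,-1) \geq m_0/3$. Theorem \ref{thm:dichotomy} now yields the result for every Hermitian form on $X$.
\end{proof}

\section{Vanishing distance in dimension at least three}\label{sec:example}

We will verify \eqref{eq:criterion} on a torus bundle with hyperbolic monodromy. The idea is that it costs very little to push a potential down on a thin tube, while the monodromy forces the potential to follow everywhere else.

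\subsection{A Nakamura threefold}

The symmetric matrix
\[
  B = \begin{pmatrix} 2 & 1 \\ 1 & 1 \end{pmatrix}^{7} \in SL(2,\Z)
\]
has eigenvalues $e^{\pm\kappa}$ with $\kappa > 6$. It acts on the torus $T = \C^2 / 10\,\Z[i]^2$. Let $w = (w_1,w_2)$ be the coordinates on $\C^2$ given by a real orthonormal eigenbasis, ordered so that $Bw = (e^{-\kappa} w_1, e^{\kappa} w_2)$. Let $z$ be the coordinate on the cylinder $Z = \C / 2\pi i \Z$, and put $x = \operatorname{Re} z$. We define
\[
  N := (Z \times T) \big/ \bigl( (z,w) \sim (z + \kappa, Bw) \bigr).
\]
This is one of the holomorphically parallelizable threefolds of Nakamura \cite{Na}. We give it the Hermitian form
\[
  \omega = i \left( dz \wedge d\bar z + e^{2x} \, dw_1 \wedge d\bar w_1 + e^{-2x} \, dw_2 \wedge d\bar w_2 \right).
\]

We need two elementary facts. First, since $\kappa > 6$ and $6\sqrt2 < 10$, the set
\[
  U = \{ |x| < 3, \ |w_1| < 3, \ |w_2| < 3 \} \subset Z \times \C^2
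\]
embeds in $N$. Second, the closed polydisc with both radii equal to $10$ maps onto $T$, and hence so does its image under $B$. With $R = 10 e^\kappa$, it follows that
\begin{equation}\label{eq:cover}
  \{ |w_1| \leq \tfrac12, \ |w_2| \leq R \} \quad \text{maps onto } T.
\end{equation}

For a parameter $L \geq 2\kappa$, put
\[
  \rho = \exp(-e^L), \qquad \Sigma_L = \{ x = 0, \ |w_1| \leq \tfrac12, \ |w_2| \leq \rho \} \subset U.
\]

\begin{lem}\label{lem:spread}
  There is a constant $C_3$, independent of $L$, with the following property. If $\psi \leq 0$ is a continuous $\omega$-psh function on $N$ and $\psi \leq -4L^2$ on $\Sigma_L$, then $\psi \leq -L^2 + C_3$ on $N$.
\end{lem}
\begin{proof}
  Lift $\psi$ to $Z \times \C^2$, and fix $w$ with $|w_1| \leq \frac12$ and $|w_2| \leq \rho$. The function $z \mapsto \psi(z,w) + 2x^2$ is subharmonic on $Z$. It is at most $-4L^2$ for $x = 0$ and at most $2L^2$ for $x = L$. By the maximum principle it is at most $-4L^2 + 6Lx$ in between. Thus
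  \begin{equation}\label{eq:along}
    \psi \leq -L^2 \quad \text{on } \{ 0 \leq x \leq L/2, \ |w_1| \leq \tfrac12, \ |w_2| \leq \rho \}.
  \end{equation}

  Let $M = \max_N \psi$. By the definition of $N$ and \eqref{eq:cover}, this value is attained at a point $(z^0,w^0)$ with
  \[
    L/2 - \kappa \leq x^0 \leq L/2, \qquad |w_1^0| \leq \tfrac12, \qquad |w_2^0| \leq R.
  \]
  Note that $x^0 \geq 0$. Put $\delta = e^{-2x^0} \leq e^{2\kappa - L} \leq 1$. The function $\zeta \mapsto \psi(z^0, w_1^0, \zeta) + \delta |\zeta|^2$ is subharmonic on $\C$. By the three circles theorem, its maximum $G(s)$ over the disc $|\zeta| \leq e^s$ is convex in $s$. From \eqref{eq:along} and the choice of $(z^0,w^0)$,
  \[
    G(\log \rho) \leq -L^2 + 1, \qquad G(\log R) \geq M, \qquad G(1 + \log R) \leq M + \delta e^2 R^2 .
  \]
  The last two inequalities show that the slope of $G$ is at most $\delta e^2 R^2$ to the left of $\log R$. Therefore
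  \[
    M \leq G(\log \rho) + \delta e^2 R^2 \log(R/\rho) \leq -L^2 + 1 + e^{2 + 2\kappa} R^2 \, e^{-L} (\log R + e^L).
  \]
  The last term is bounded independently of $L$.
\end{proof}

\subsection{An obstacle of small mass}

\begin{lem}\label{lem:obstacle}
  There is a constant $C_4$ such that, for all large $L$, there is a smooth function $\Phi$ on $N$ with
  \[
    \Phi \geq -8L^2 \text{ on } N, \qquad \Phi \leq -4L^2 \text{ on } \Sigma_L, \qquad \int_{\{\Phi \leq 0\}} \mu(\Phi) \leq C_4 L^6 e^{-L}.
  \]
\end{lem}
\begin{proof}
  Let $a = 4L^2 e^{-L}$, so that $a \log \rho^2 = -8L^2$. On $U$, define
  \[
    F = 8L^2 (x^2 + |w_1|^2) + a \log(|w_2|^2 + \rho^2) + 8 (9 - |w_2|^2).
  \]
  Then $F \geq 8L^2(x^2 + |w_1|^2 - 1)$ on $U$, and $F > 0$ wherever $|w_2| \geq 1$. So $F$ is positive outside the compact set
  \[
    Q = \{ x^2 + |w_1|^2 \leq 1, \ |w_2| \leq 1 \}.
  \]
  Let $\chi : N \to [0,1]$ be smooth, compactly supported in $U$, and equal to one near $Q$. Put $\Phi = \chi F + 1 - \chi$. Then $\Phi \geq -8L^2$ and $\{\Phi \leq 0\} \subset Q$. On $\Sigma_L$ we have
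  \[
    \Phi \leq 2L^2 - 8L^2 + a \log 2 + 72,
  \]
  which is at most $-4L^2$ for large $L$.

  On $Q$, the form $\omega_\Phi$ is diagonal in the coordinates $(z,w_1,w_2)$, with entries
  \[
    1 + 4L^2, \qquad e^{2x} + 8L^2, \qquad e^{-2x} - 8 + \frac{a \rho^2}{(|w_2|^2 + \rho^2)^2}.
  \]
  Since $e^{\pm 2x} \leq e^2 < 8$ on $Q$, the density of $\mu(\Phi)$ there is at most an absolute constant times $L^4 a \rho^2 / (|w_2|^2 + \rho^2)^2$. The integral of $\rho^2/(|w_2|^2 + \rho^2)^2$ over $\C$ equals $\pi$. Hence the mass of $\mu(\Phi)$ on $Q$ is at most a constant times $L^4 a$.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{thm:vanishing}
  Let $Y$ be a compact connected complex manifold, possibly a point. Then $d_p$ vanishes identically on $N \times Y$, for every Hermitian form and every $1 \leq p < \infty$.
\end{thm}
\begin{proof}
  First let $Y$ be a point. With $\Phi$ as in Lemma \ref{lem:obstacle}, put
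  \[
    f_t = \Phi + 8L^2 (1 - t), \qquad t \in [0,1].
  \]
  Then $f_0 \geq 0$. Lemma \ref{lem:spread} applies to $\psi = P(\min(0,f_1))$ and gives $\psi \leq -L^2 + C_3$. Since $\mu(f_t) = \mu(\Phi)$ and $\{f_t \leq 0\} \subset \{\Phi \leq 0\}$, the integral in \eqref{eq:criterion} is at most
  \begin{equation}\label{eq:cost}
    8L^2 \left( C_4 L^6 e^{-L} \right)^{1/p}.
  \end{equation}
  Letting $L \to \infty$, we conclude from Corollary \ref{cor:criterion} that $d_p$ vanishes identically.

  For general $Y$, use a product form $\omega + \omega_Y$ and pull $f_t$ back to $N \times Y$. This multiplies the mass of $\mu(\Phi)$ on $\{\Phi \leq 0\}$ by the constant $\binom{n}{3} \int_Y \omega_Y^{n-3}$, where $n = 3 + \dim Y$. The envelope $P(\min(0,f_1))$ restricts to a continuous $\omega$-psh function on each slice $N \times \{y\}$, and Lemma \ref{lem:spread} applies there. So Corollary \ref{cor:criterion} applies again. Theorem \ref{thm:dichotomy} extends the conclusion to all Hermitian forms.
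\end{proof}

This completes the proof of the theorem in the introduction. Part (1) is Theorem \ref{thm:dichotomy}. Part (2) follows from Proposition \ref{prop:fujiki}, which covers curves, and Theorem \ref{thm:surface}. Part (3) is Theorem \ref{thm:vanishing} with $\dim Y = n - 3$.

\begin{rmk}
  The Monge--Amp\`ere volumes of the functions $\psi$ above tend to zero, by \eqref{eq:contact}. Our argument needs more than this. In \eqref{eq:cost} the mass is weighed against the depth of the obstacle, and it is because the mass decays faster than every power of the depth that all the distances $d_p$ vanish. In the other direction, the constancy of the volume on a Gauduchon surface is used only in \eqref{eq:holder}. The torsion is controlled separately, by Lemma \ref{lem:domination}.
\end{rmk}

We have not determined which manifolds of dimension at least three lie on each side of the dichotomy. A natural next case is that of the forms with $dd^c \omega^k = 0$ for all $k$, considered in \cite{GuLi}. For these the volume is constant. However, the torsion term then involves $dd^c v$ as well as $dv$, so a nonlinear substitute for Lemma \ref{lem:domination} would be needed.

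\end{document}
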